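\documentclass{aastex}
\usepackage{spr-astr-addons}
\usepackage{amsmath}

\begin{document}

\title{Photon in the Earth-ionosphere cavity: a mass limit from the non-potential magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study massless and massive spin-1 fields in the Earth-ionosphere cavity in the presence of an ambient vector potential $\mathbf A$. For a Proca photon of inverse Compton wavelength $M$, this potential drives the magnetic pattern of the first Schumann mode. We derive a sharp inequality for its amplitude that holds for any conductivity of the walls and any currents in them. Published ground magnetometer statistics then limit $M^2A$ to $7.3\times10^{-15}$~T/m across the Earth's axis and $4.8\times10^{-14}$~T/m along it, about 50 and 8 times below the best torsion balance result. The magnetic flux of the Sun gives a photon mass below $2.5\times10^{-51}$~kg. The flux of the Galaxy gives $1.1\times10^{-54}$~kg at 95\% confidence, if the unmodelled part of $\mathbf A$ has no preferred direction. This is four orders of magnitude below the limits from Schumann frequencies and somewhat below the Particle Data Group limit, and it uses no plasma dynamics.
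\end{abstract}

\section{Introduction}
\label{sec:1}

The ground and the ionosphere enclose an insulating shell whose lowest electromagnetic modes are the Schumann resonances (SR) \citep{schumann}. Its size makes it a natural place to look for a photon mass $m_0$. \citet{sucu} solved a massive spin-1 equation in this cavity and obtained $m_0<1.3\times10^{-50}$~kg from the first SR frequency. \citet{fullekrug} obtained $4\times10^{-52}$~kg from the speed of waves in the same band. Both use the dispersion law of a free massive particle. However, \citet{kroll} showed that in the cavity the mass term is reduced by a factor of the order of the height of the ionosphere divided by the radius of the Earth; see also \citet{gn2010}. With this effect included, the best SR limit is $4.5\times10^{-50}$~kg \citep{malta}.

Static fields give stronger limits: $9\times10^{-16}$~eV from the geomagnetic field \citep{fischbach} and $2.5\times10^{-18}$~eV from that of Jupiter \citep{yan}, where $1~\mathrm{eV}/c^2=1.78\times10^{-36}$~kg. The Particle Data Group (PDG) adopts $10^{-18}$~eV \citep{pdg}, rounded from the $1.5\times10^{-54}$~kg that \citet{ryutov07} derived from the force balance of the solar wind.

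\citet{lakes} pointed out that a photon mass makes the large ambient vector potential $\mathbf A$ observable through the product $M^2A$, where $M=m_0c/\hbar$. His torsion balance method was refined by \citet{luo} and by \citet{tu}, who found $M^2A=(0.7\pm1.7)\times10^{-13}$~T/m. \citet{gn2003} objected that plasma currents must be taken into account and that $\mathbf A$ might happen to be small at our position. Much smaller values follow if one also models the dynamics of the plasma in a cosmic potential \citep{chibisov,ryutov09}. The PDG does not adopt these.

Here we use the whole cavity as the detector in Lakes's method. The link between a photon mass and a non-potential part of the geomagnetic field goes back to \citet{schrodinger}. The closest calculation is that of \citet{fedderke}, who showed that the effective current of dark-photon dark matter produces a toroidal field at the ground, proportional to the radius of the Earth. Geomagnetic residuals have also been used to test Lorentz invariance \citep{cfj,carvalho}. We know of no earlier use of this field to limit the ambient $M^2A$. We add an inequality that no current in the walls can evade, and a quantitative treatment of accidental cancellations in $\mathbf A$. All observational inputs are published values.

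In Sect.~\ref{sec:2} we construct two null quantities for the massless field and collect the measurements. In Sect.~\ref{sec:3} we evaluate them for the massive field and limit $M^2\mathbf A$. In Sect.~\ref{sec:4} we bound $\mathbf A$ from below, and in Sect.~\ref{sec:5} we compare the resulting mass limits with earlier ones.

\section{The massless spin-1 field in the cavity}
\label{sec:2}

Consider the sphere $r=a=6371$~km in the air just above the ground, with latitude $\lambda$ and longitude $\phi$. A geomagnetic model represents the field there as $-\nabla U$, with $U$ single valued. Let $X$ and $Y$ be the north and east components of the residual $\mathbf B+\nabla U$. Since a gradient has no curl,
\begin{equation}\label{curl}
\frac{\partial_\phi X-\partial_\lambda(Y\cos\lambda)}{\cos\lambda}=a\,(\nabla\times\mathbf B)_r
\end{equation}
for every $U$, whether or not the model is accurate. The gradient drops out on a surface of any shape, so the flattening of the Earth changes the coefficients below by less than one per cent.

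Polar regions are magnetically noisy, so we work in a band $|\lambda|\le\lambda_0$. We write $s=\sin\lambda$ and $s_0=\sin\lambda_0$, and denote the area average over the band by $\langle\cdot\rangle$. We choose the weight
\begin{equation}\label{psi}
\psi=\Big(\cos\lambda-\frac{\cos^2\lambda_0}{\cos\lambda}\Big)\cos\phi
=\frac{s_0^2-s^2}{\cos\lambda}\cos\phi ,
\end{equation}
where the origin of $\phi$ is arbitrary. It vanishes on the edges of the band, and $|\psi|\le s_0^2$ because $s_0^2-s^2\le s_0^2\cos^2\lambda$. On the unit sphere $\cos\phi/\cos\lambda$ is harmonic, so $\Delta\psi=-2\cos\lambda\cos\phi$. Using $\langle s^2\rangle=s_0^2/3$, we find
\begin{equation}\label{norms}
\langle\psi\cos\lambda\cos\phi\rangle=\frac{s_0^2}{3},\qquad
\langle|\nabla\psi|^2\rangle=-\langle\psi\Delta\psi\rangle=\frac{2s_0^2}{3}.
\end{equation}
Multiplying Eq.~(\ref{curl}) by $\psi$ and integrating by parts gives the first quantity,
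\begin{equation}\label{N}
N\equiv\Big\langle Y\,\partial_\lambda\psi-\frac{X\,\partial_\phi\psi}{\cos\lambda}\Big\rangle
=a\,\big\langle\psi\,(\nabla\times\mathbf B)_r\big\rangle .
\end{equation}
The second is the mean $\overline Y(\lambda)$ around a parallel. Stokes's theorem on the cap north of that parallel gives
\begin{equation}\label{Ybar}
2\pi a\cos\lambda\;\overline Y(\lambda)=\int_{\rm cap}(\nabla\times\mathbf B)_r\,dS .
\end{equation}

For a massless photon $\nabla\times\mathbf B=\mu_0\mathbf J$, where $\mathbf J$ includes the displacement current. Only the current crossing the air enters Eqs.~(\ref{N}) and (\ref{Ybar}). Let $I=\oint|J_r|\,dS$. The band has area $4\pi a^2s_0$, so the contributions of $\mathbf J$ obey
\begin{equation}\label{null}
|N_J|\le\frac{\mu_0Is_0}{4\pi a},\qquad
|\overline Y_J|\le\frac{\mu_0I}{2\pi a\cos\lambda}.
\end{equation}
The global atmospheric circuit carries about 1~kA in each direction \citep{rycroft}. A worldwide change of 100~V/m in an hour would add about 0.1~kA of displacement current. We take $I\le10$~kA for hourly means, which gives $|\overline Y_J|<0.7$~nT for $|\lambda|\le60^\circ$. Thus $N$ and $\overline Y$ are below 1~nT in Maxwell's theory, whatever happens in the core, crust, oceans, ionosphere or magnetosphere.

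\begin{table*}
\centering
\caption{Published residuals of ground measurements with respect to potential models, from Table~2 of \citet{chulliat}$^{\ast}$ and from \citet{beggan}$^{\dagger}$.}
\label{t1}
\begin{tabular}{llcc}
\hline
Data and model & Statistic & North (nT) & East (nT)\\
\hline
Observatories, xDIFI-2, fitted set ($2.0\times10^6$ values)$^{\ast}$ & rms & 6.87 & 6.60\\
Observatories, xDIFI-2, validation set ($2.8\times10^6$ values)$^{\ast}$ & rms & 9.75 & 8.53\\
Repeat stations and observatories, IGRF, 1980--2021$^{\dagger}$ & 68.3\% interval & $\pm87$ & $\pm73$\\
\hline
\end{tabular}
\end{table*}

Table~\ref{t1} lists the measurements. Its first two rows concern the quiet daily variation outside the polar regions. The larger pair gives a horizontal rms residual
\begin{equation}\label{sigma}
\sigma=(9.75^2+8.53^2)^{1/2}~\mathrm{nT}<13~\mathrm{nT}.
\end{equation}
The last row concerns the absolute field, and its scatter comes mainly from crustal anomalies. Because stations are discrete, we need two sampling assumptions.

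(S1) The rms horizontal residual of the daily variation, over the band $|\lambda|\le45^\circ$ and over complete quiet days, does not exceed the value in Eq.~(\ref{sigma}).

(S2) At least 80\% of the absolute measurements lie at $|\lambda|\le60^\circ$. Among these, the ordinary (Maxwellian) part of $Y$ takes each sign at least 40\% of the time.

The sign condition is mild. The ordinary part has a negligible mean on every parallel by Eq.~(\ref{null}), and crustal anomalies do not prefer east to west. For even 400 independent sites, a 40:60 split would be a deviation of four standard errors.

\section{The massive spin-1 field in the cavity}
\label{sec:3}

The massive field obeys the Proca equations \citep{gn2010}, of which we need
\begin{equation}\label{proca}
\nabla\times\mathbf B=\mu_0\mathbf J-M^2\mathbf A ,
\end{equation}
\begin{equation}\label{kin}
\nabla\times\mathbf A=\mathbf B,\qquad \nabla\cdot\mathbf A=-c^{-2}\partial_tV ,
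\end{equation}
where $V$ is the scalar potential. Equations~(\ref{kin}) do not contain $M$. For quasi-static fields $\nabla\cdot\mathbf A=0$, and a field $\delta\mathbf B$ confined to a ball of radius $L$ contributes
\begin{equation}\label{local}
|\delta\mathbf A(\mathbf x)|\le\frac1{4\pi}\int\frac{|\delta\mathbf B(\mathbf y)|}{|\mathbf x-\mathbf y|^2}\,d^3y\le L\max|\delta\mathbf B| .
\end{equation}
A conductor can therefore screen $\mathbf A$ only by producing a correspondingly large magnetic field. The observed fields of the ionosphere and magnetosphere contribute of order 10~T\,m. The potential of the Earth's internal field, at most a few times $10^4$~T\,m, is fixed to the ground. It does not enter the daily variation, and we shall compare the static field only with potentials of order $10^{10}$~T\,m. We may thus take $\mathbf A$ in Eq.~(\ref{proca}) to be uniform across the Earth, and nearly constant over a day in a non-rotating frame.

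We define
\begin{equation}\label{b}
\mathbf b=\tfrac12M^2a\,\mathbf A ,
\end{equation}
with component $b_\parallel$ along the rotation axis and magnitude $b_\perp$ across it. Measuring $\phi$ from the direction of $\mathbf b_\perp$, Eq.~(\ref{proca}) gives
\begin{equation}\label{source}
a(\nabla\times\mathbf B)_r=\mu_0aJ_r-2b_\perp\cos\lambda\cos\phi-2b_\parallel\sin\lambda .
\end{equation}
For $J_r=0$ the solution of Eq.~(\ref{curl}) is, up to a gradient, $\hat{\mathbf r}\times\mathbf b$:
\begin{equation}\label{pattern}
X=-b_\perp\sin\phi,\qquad Y=b_\perp\sin\lambda\cos\phi-b_\parallel\cos\lambda .
\end{equation}
This is the magnetic pattern of the $j=1$ Schumann mode, driven far below resonance, as in \citet{fedderke}. At a fixed station the $b_\perp$ terms oscillate once per sidereal day and the $b_\parallel$ term is static. Neither the height of the ionosphere nor the quality factor appears, so there is no Kroll suppression.

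Inserting Eq.~(\ref{source}) into Eqs.~(\ref{N}) and (\ref{Ybar}), and using Eq.~(\ref{norms}), we obtain
\begin{equation}\label{massiveN}
N=-\tfrac23s_0^2\,b_\perp+N_J,\qquad
\overline Y=-b_\parallel\cos\lambda+\overline Y_J .
\end{equation}
The Cauchy--Schwarz inequality applied to Eq.~(\ref{N}) gives $N^2\le\frac23s_0^2\langle X^2+Y^2\rangle$. With Eq.~(\ref{null}) it follows that
\begin{equation}\label{main}
b_\perp\le\frac1{s_0}\left[\sqrt{\tfrac32\langle X^2+Y^2\rangle}+\frac{3\mu_0I}{8\pi a}\right].
\end{equation}
This holds for every $U$, and so allows for the most unfavourable cancellation by currents above or below the air.

The constant is sharp. For $J_r=0$, the residual $X=b_\perp\partial_\phi\psi/\cos\lambda$, $Y=-b_\perp\partial_\lambda\psi$ gives equality. It has the same curl as the $b_\perp$ part of Eq.~(\ref{pattern}), and both have zero circulation around the band, so they differ by a gradient there.

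We apply Eq.~(\ref{main}) at each hour, after subtracting the daily mean at every point of the ground. This removes all static fields, maps gradients to gradients, and leaves the $b_\perp$ terms unchanged. It cannot increase the mean square residual, whatever slowly varying station baseline was used. It at most doubles the bound on the true air current, which our value of $I$ covers. Hourly averaging multiplies a daily harmonic by 0.997. With $s_0=1/\sqrt2$ and (S1), the rms of $b_\perp$ over the record satisfies
\begin{equation}\label{bperp}
b_\perp\le\frac{13\sqrt3+0.34}{0.997}~\mathrm{nT}<23~\mathrm{nT}.
\end{equation}

For the static term, suppose that $|b_\parallel|\ge150$~nT. It then contributes at least 75~nT to $|Y|$, with a fixed sign, wherever $|\lambda|\le60^\circ$. By (S2) the ordinary part has that same sign in at least $0.8\times0.4=32\%$ of all measurements, and each of these has $|Y|>73$~nT. Table~\ref{t1} allows only 31.7\%. Hence
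\begin{equation}\label{bpar}
|b_\parallel|<150~\mathrm{nT}.
\end{equation}
By Eq.~(\ref{b}), the two limits are
\begin{equation}\label{M2A}
\begin{aligned}
M^2A_\perp&<7.3\times10^{-15}~\mathrm{T/m},\\
M^2|A_\parallel|&<4.8\times10^{-14}~\mathrm{T/m}.
\end{aligned}
\end{equation}
They cover every direction of $\mathbf A$ and need no model of its source.

\section{The ambient potential at the cavity}
\label{sec:4}

By Eq.~(\ref{kin}), the mean tangential component of $\mathbf A$ on a circle of radius $R$ enclosing a flux $\Phi$ is
\begin{equation}\label{stokes}
\overline{A_t}=\frac{\Phi}{2\pi R}.
\end{equation}
We apply this first to the orbit of the Earth and then to the orbit of the Sun.

Let $B_N$ be the signed radial field at $r_0=1$~AU, averaged over the northern ecliptic hemisphere. The Earth's orbit encloses $\Phi=2\pi r_0^2B_N$, so $\overline{A_t}=r_0B_N$. We model the potential as a solar part plus an external part. The solar part, averaged over solar rotations, is taken to be symmetric about the ecliptic pole $\hat{\mathbf n}$ and to change little within a year. The external part is a constant four-potential of any size.

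Let $\hat{\mathbf t}$ be the tangent to the orbit, $\hat{\mathbf z}$ the Earth's axis and $\epsilon=23.4^\circ$ the obliquity. The vector
\begin{equation}
\mathbf e=\hat{\mathbf t}-\frac{\hat{\mathbf t}\cdot\hat{\mathbf z}}{\cos\epsilon}\,\hat{\mathbf n}
\end{equation}
is perpendicular to $\hat{\mathbf z}$, and the annual mean of $|\mathbf e|^2$ is $1+\frac12\tan^2\epsilon<1.046^2$. Since $\hat{\mathbf t}\cdot\hat{\mathbf z}$ averages to zero, the annual mean of $\mathbf A_\perp\cdot\mathbf e$ is $r_0B_N+C$. Here $C$ comes from the external part, including its boost to the frame of the Earth, and is the same every year. The Cauchy--Schwarz inequality, averaged over the years, gives for any $C$
\begin{equation}\label{Asun}
(A_\perp)_{\rm rms}\ge\frac{r_0\,\mathrm{sd}(B_N)}{1.046},
\end{equation}
where sd is the standard deviation over the years.

Ulysses found a radial field that is independent of latitude, with a magnitude of about 2--3~nT at 1~AU near solar minimum \citep{smith95,smith08}. At such times each hemisphere is nearly unipolar, and the polarity reverses from one minimum to the next. The xDIFI-2 model spans the CHAMP and Swarm missions and so includes both polarities. A sinusoid of amplitude 2~nT has a standard deviation of 1.4~nT, and we adopt $\mathrm{sd}(B_N)\ge1$~nT. Then $(A_\perp)_{\rm rms}\ge143$~T\,m, and Eq.~(\ref{bperp}) gives
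\begin{equation}\label{Msun}
M^2<5.1\times10^{-17}~\mathrm{m}^{-2}.
\end{equation}

For the orbit of the Sun we use the fit of \citet{jf} to Faraday rotation and synchrotron data, with $R_0=8.5$~kpc. Only their poloidal component crosses the Galactic plane. Outside the central kiloparsec its strength in the plane is $B_Xe^{-R/r_X}$ and its elevation angle is at least $\Theta_0$, where $B_X=4.6\pm0.3~\mu$G, $r_X=2.9\pm0.1$~kpc and $\Theta_0=49^\circ\pm1^\circ$. Let $\mathbf A_0$ be the axisymmetric part of the potential at the Sun. Equation~(\ref{stokes}) fixes its azimuthal component, so for the central values
\begin{equation}\label{Agal}
\begin{aligned}
|\mathbf A_0|&\ge\frac{B_X\sin\Theta_0}{R_0}\int_{1\,\rm kpc}^{R_0}Re^{-R/r_X}dR\\
&=2.55~\mu\mathrm{G\,kpc}>7.8\times10^{9}~\mathrm{T\,m}.
\end{aligned}
\end{equation}
The later base model of \citet{uf}, with a vertical field near $1~\mu$G out to about 7~kpc, gives about $9\times10^9$~T\,m.

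We occupy only one point of this circle, so a cancellation is possible. We write $\mathbf A=\mathbf A_0+\mathbf w$, where $\mathbf w$ contains the non-axisymmetric, turbulent and extragalactic parts. We assume that the direction of $\mathbf w$ is uniformly distributed, and we assume nothing about its magnitude.

Let $\mathbf b_0=\frac12M^2a\mathbf A_0$. Equations~(\ref{bperp}) and (\ref{bpar}) confine $\mathbf b$ to a cylinder $K$ of radius 23 and half-length 150, in units of nT. For $\mathbf b$ to lie in $K$, the ray from $\mathbf b_0$ along $\mathbf w$ must meet $K$. The probability of this is the fraction $p$ of the sky covered by $K$ as seen from $\mathbf b_0$.

Suppose that $|\mathbf b_0|\ge D=235$. Let $\rho$ and $z$ be the cylindrical coordinates of $\mathbf b_0$, with $z\ge0$ by symmetry, and put $d=z-150$. For $\rho>23$ the cylinder lies in a wedge that covers a fraction $q=\pi^{-1}\arcsin(23/\rho)$ of all azimuths. There are four cases.

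(i) If $\rho\ge150$, then $p\le q<0.05$.

(ii) If $75\le\rho<150$, then $z>180$. Only downward rays can meet $K$, so $p\le q/2<0.05$.

(iii) If $23<\rho<75$, then $d>72$. The cylinder also lies in a downward cone with $\tan\gamma=(\rho+23)/d$, so $p\le q(1-\cos\gamma)/2$. The ratio $(1-\cos\gamma)/(2\tan\gamma)$ is largest at $\cos\gamma=(\sqrt5-1)/2$, where it is below 0.151. Also $q\le23/(2\rho)$. Therefore
\begin{equation}
p\le0.151\,\frac{23}{2\rho}\,\frac{\rho+23}{d}<0.151\times\frac{23}{72}<0.05 .
\end{equation}

(iv) If $\rho\le23$, only the end face is visible, from a distance of at least $d>72$. Then $p\le23^2/(4d^2)<0.03$.

Thus $p<0.05$ for every orientation of $\mathbf A_0$, including alignment with the Earth's axis. Masses for which $|\mathbf b_0|\ge D$ are excluded at 95\% confidence, that is,
\begin{equation}\label{mass}
m_0<\frac{\hbar}{c}\sqrt{\frac{2D}{a|\mathbf A_0|}},\qquad D=235~\mathrm{nT}.
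\end{equation}

\section{Concluding remarks}
\label{sec:5}

We have shown that a massive photon in an ambient potential produces a magnetic field at the ground that no current in the walls of the cavity can cancel. Under (S1) and (S2), the limits in Eq.~(\ref{M2A}) are about 50 and 8 times below $4\times10^{-13}$~T/m, the 95\% upper value implied by \citet{tu}.

With the solar flux alone, Eq.~(\ref{Msun}) gives
\begin{equation}\label{result1}
m_0<2.5\times10^{-51}~\mathrm{kg}\quad(1.4\times10^{-15}~\mathrm{eV}).
\end{equation}
This is 5 times below the value of \citet{sucu} and 18 times below that of \citet{malta}. With the Galactic flux, Eqs.~(\ref{Agal}) and (\ref{mass}) give our main result,
\begin{equation}\label{result2}
m_0<1.1\times10^{-54}~\mathrm{kg}\quad(6\times10^{-19}~\mathrm{eV}).
\end{equation}
It is $10^4$ times below the value of \citet{sucu}, over 300 times below that of \citet{fullekrug}, 4 times below the Jovian limit, and 1.4 times below the solar wind limit of \citet{ryutov07}. The torsion balance figure of about $10^{-19}$~eV assumes a potential of $10^{12}$~T\,m on the scale of galaxy clusters. With that same potential, Eq.~(\ref{M2A}) gives $4\times10^{-20}$~eV.

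The weak link is the static term. \citet{cfj} limited an azimuthal geomagnetic field with the same $\cos\lambda$ pattern to about 10~nT, an estimate that \citet{carvalho} still consider reasonable. If it replaces Eq.~(\ref{bpar}), then $K$ lies in a ball of radius 25.1~nT. This ball covers less than 5\% of the sky beyond $D=25.1/\sqrt{0.19}<58$~nT, and Eq.~(\ref{mass}) gives $m_0<5.4\times10^{-55}$~kg. We regard this figure as secondary, because the ground statistics of Table~\ref{t1} do not establish the 10~nT by themselves. A direct fit of Eq.~(\ref{pattern}) to station records could test it.

Three limitations remain. First, the confidence level of Eq.~(\ref{result2}) refers to the direction of $\mathbf w$ and does not include errors in the Galactic model. The limit scales as $\Phi^{-1/2}$, so halving the flux would remove the margin over \citet{ryutov07}, though not the margin over the cavity and planetary limits. Second, we do not reach the stronger estimates that rest on plasma dynamics. These are the further factor of five announced by \citet{ryutov08} and the much smaller values of \citet{ryutov09} and \citet{chibisov}. Third, like every limit that uses a large vector potential, ours applies to a Proca mass. It can fail for a Higgs mass if vortices form or the symmetry is restored \citep{adg,ghh}.

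\end{document}
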